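\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\bw}{{\textstyle\bigwedge\nolimits}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Char}{char}

\title{Rank 8 Generators of the Pl\"ucker Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasman, Pedings, Reiszl and Shiota cut out the Grassmannian $Gr(p,n)$
set-theoretically by quadrics of rank 6. We show that their quadrics define it
as a projective scheme over $\Z$, and we ask what rank is needed to generate its
homogeneous ideal. In characteristic zero we give explicit generators of rank at
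most 8, and prove that 8 is optimal whenever $\min\{p,n-p\}\ge4$. In every
positive characteristic we prove that the rank needed tends to infinity with
$\min\{p,n-p\}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Pl\"ucker Ideal}
Let $k$ be a field, let $V=k^n$, and let $x_1,\dots,x_n$ be the standard basis of
$V^*$. Exterior products will often be written by juxtaposition, and $x_I$ denotes
the product of the $x_i$, $i\in I$, in increasing order. For $f\in\bw^pV^*$ we
write $[f]$ for the corresponding linear form on $\bw^pV$. Thus the $\Pi_I=[x_I]$
are the Pl\"ucker coordinates, and $[f][g]$ is a quadratic form. We assume
throughout that
\[
m:=\min\{p,n-p\}\ge2 .
\]

The \textit{Pl\"ucker ideal} $\II(p,n)$ consists of the polynomials in the $\Pi_I$
which vanish at all decomposable $p$-vectors over the algebraic closure $\bar k$.
It is generated by the shuffle relations
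\begin{equation}\label{shuffle}
\sum_{\substack{B=B_1\sqcup B_2\\ |B_1|=p-|A|}}
\sgn(B_1,B_2)\,[x_Ax_{B_1}][x_{B_2}x_{A'}],
\qquad |B|=p+1,\quad |A|+|A'|=p-1,
\end{equation}
in every characteristic \cite[\S4]{BV}. Here and below, $\sgn(P_1,\dots,P_r)$ is
the sign of the permutation which lists the blocks $P_1,\dots,P_r$ one after
another, each in increasing order. The relations with $A'=\emptyset$ are the
classical Pl\"ucker relations. In positive characteristic these alone need not
generate the ideal \cite{Abe}.

The \textit{rank} of a quadratic form $q$ is the least number of linear forms in
terms of which $q$ can be written. If $\Char k\ne2$, it is the rank of the polar
form $q(y+z)-q(y)-q(z)$. Following Moon and Park \cite{MP}, we call
\[
\rho_k(p,n)=\min\{R\mid \II(p,n)\text{ is generated by quadrics of rank at most }R\}
\]
the \textit{rank index} of $Gr(p,n)$. We will use the inequality
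\begin{equation}\label{mono}
\rho_k(p,n)\ge\rho_{\bar k}(m',2m')\qquad(2\le m'\le m).
\end{equation}
To see it, embed $\bw^{m'}k^{2m'}$ in $\bw^pV$ as a coordinate subspace, by
multiplying with $p-m'$ further basis vectors. Both this inclusion and the
coordinate projection preserve decomposability, so restriction maps $\II(p,n)$
onto $\II(m',2m')$. Neither restriction nor extension of scalars raises the rank.

\subsection{Equations of Low Rank}
The classical Pl\"ucker relations have ranks up to $2m+2$. Kasman, Pedings, Reiszl
and Shiota \cite[Theorem 4.1]{KPRS} found a finite set $\PP'(p,n)$ of quadrics of
rank 6 whose common zeros are exactly the decomposable vectors. Each is the
pullback of the Klein quadric on $\bw^2k^4$ by a Grassmann cone preserving (GCP)
map, that is, by a linear map taking decomposable vectors to decomposable vectors.
They also observed that $\PP'(p,n)$ does not generate $\II(p,n)$ in general.

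Their theorem has been extended to other varieties. Draisma and Eggermont
\cite{DE} proved a universality theorem for bounded Pl\"ucker varieties, and
Seynnaeve and Tairi \cite{ST} proved one for maximal isotropic Grassmannians.
These results are also set-theoretic. On the side of ideals, Han, Lee, Moon and
Park \cite{HLMP} showed that Veronese varieties have rank index 3 in
characteristic other than 2 and 3. Moon and Park \cite{MP} computed the rank index
of several classical varieties, including the Grassmannian of lines, where it
is 6. We know of no earlier bound for $\rho_k(p,n)$ which is independent of $p$
and $n$.

\subsection{Motivation and Results}
One might expect, as in the introduction of \cite{ST}, that generating the ideal
of a large Grassmannian requires quadrics of large rank. We will show that this is
false in characteristic zero and true in every other characteristic:
\[
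\rho_k(p,n)=\begin{cases}6&\text{if }m\le3,\\ 8&\text{if }m\ge4,\end{cases}
\quad(\Char k=0),
\qquad
\lim_{m\to\infty}\rho_k(p,n)=\infty\quad(\Char k>0).
\]
The generators of rank at most 8 are explicit, and they also work in odd
characteristic at least $m-2$ (Theorem~\ref{thm:gen}). The lower bound 8 holds
over every field (Corollary~\ref{cor:index}). The statement in positive
characteristic is Theorem~\ref{thm:unbounded}. We also show that $\PP'(p,n)$
itself defines $Gr(p,n)$ as a projective scheme over $\Z$
(Theorem~\ref{thm:scheme}), so that its failure to generate the ideal is confined
to the vertex of the cone.

Our generators come from classical Pfaffian identities \cite{Knuth}, which are
instances of Cartan's quadratic equations for pure spinors \cite{Chevalley}. What
is new is that their restrictions to $\bw^pV$ span the quadrics in $\II(p,n)$. The
lower bound rests on a classification of quadrics of rank at most 7, whose rank 6
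case is closely related to Westwick's description of GCP maps \cite{Westwick}. In
Section~\ref{sec:charp} we adapt several known techniques: recovering large
coordinates from small ones \cite{DE}, differentiating an equation of least degree
\cite{Draisma}, replacing given forms by generic ones \cite{AH,KZ}, and passing to
an ultraproduct \cite{ESS}. The versions we need are proved in full.

\section{A Set of Polynomials with Quadric Rank at Most 8}

For $\omega\in\bw^2V^*$ let $\omega^{(r)}$ be the $r$th divided power. It is given
by the formula for $\omega^r/r!$, which has integer coefficients, and it is zero
for $r<0$.

\begin{defn}
Let $2\le j\le p$. Let $\eta$ be a product of $p-j$ elements of $V^*$, let
$\omega\in\bw^2V^*$, and let $u=(u_1,\dots,u_4)\in(V^*)^4$. For
$S\subset\{1,2,3,4\}$ with $|S|\equiv j\pmod2$, put
$\pi_S=[\eta\,\omega^{((j-|S|)/2)}u_S]$, and define
\[
W_j(\eta,\omega,u)=\begin{cases}
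\pi_{12}\pi_{34}-\pi_{13}\pi_{24}+\pi_{14}\pi_{23}-\pi_\emptyset\pi_{1234}
&(j\text{ even}),\\
\pi_1\pi_{234}-\pi_2\pi_{134}+\pi_3\pi_{124}-\pi_4\pi_{123}&(j\text{ odd}).
\end{cases}
\]
\end{defn}

These quadrics have rank at most 8. For $j=2$ the last term vanishes and $\omega$
plays no role. We then write $W_2(\eta,u)$; this is a pullback of the Klein
quadric.

\begin{lemma}\label{lem:wick}
Every $W_j(\eta,\omega,u)$ lies in $\II(p,n)$.
\end{lemma}

\begin{proof}
Contraction with $\eta$ takes a decomposable $p$-vector to a decomposable
$j$-vector, so we may assume $\eta=1$ and $\dim V=p=j$. By density we may also
assume $\omega=x_1x_2+x_3x_4+\cdots$, with $\lfloor j/2\rfloor$ summands. Since
$W_j$ is multilinear and alternating in $u$, we may take the $u_i$ to be distinct
basis elements. If $j$ is odd, then $\pi_S=0$ unless $u_S$ contains $x_j$, so
every term vanishes. If $j$ is even, then $\pi_S=0$ unless $u_S$ is, up to sign, a
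product of summands of $\omega$. The only case left is $u_1u_2$ and $u_3u_4$ equal
to two such summands, and there
$\pi_{12}\pi_{34}=\pi_\emptyset\pi_{1234}$ while the other terms vanish.
\end{proof}

\begin{defn}
Let $\PP''(p,n)$ be the finite set of all
\[
W_j\bigl(x_C,\ x_{d_1}x_{d_1'}+\dots+x_{d_r}x_{d_r'},\
(x_{\alpha_1},\dots,x_{\alpha_4})\bigr),
\]
where $2\le j\le m$, $|C|=p-j$, $0\le r\le j-2$, and the $d_i$, $d_i'$, $\alpha_i$
and the elements of $C$ are all distinct.
\end{defn}

To compare $\PP''(p,n)$ with \eqref{shuffle} we encode quadrics by functions. Let
$C,N\subset\{1,\dots,n\}$ be disjoint, with $|C|=p-j$ and $|N|=2j$. For a function
$g$ on the $j$-element subsets of $N$, put
\[
Q_{C,N}(g)=\sum_{I\subset N,\ |I|=j}g(I)\sgn(I,N\setminus I)\,
[x_Cx_I][x_Cx_{N\setminus I}].
\]
Using another ordering of $N$ changes $Q_{C,N}$ only by an overall sign. For
$a\in N$ let $s_a(I)=1$ if $a\in I$ and $s_a(I)=-1$ otherwise, and let
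$s_T=\prod_{a\in T}s_a$. Note that
\begin{equation}\label{slice}
s_a^2=1,\qquad \sum_{a\in N}s_a=0 .
\end{equation}

\begin{lemma}\label{lem:slice}
Suppose $\Char k\ne2$.
\begin{enumerate}
\item Every quadric in $\II(p,n)$ is a linear combination of the $Q_{C,N}(s_T)$
with $2\le j\le m$, $|T|\le j-2$ and $|T|\equiv j\pmod 2$.
\item If $|T|=j-2$, then $Q_{C,N}(s_T)$ is a linear combination of elements of
$\PP''(p,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider a relation \eqref{shuffle}. It is zero if some index lies in all
three of $A$, $A'$, $B$. Otherwise let $C$ consist of the indices in two of them,
and $N$ of the indices in exactly one. Up to sign the relation is $Q_{C,N}(g)$,
where
\[
g=\prod_{a\in A\setminus C}\frac{1+s_a}2\prod_{a\in A'\setminus C}\frac{1-s_a}2 .
\]
Since $|B\setminus C|\ge j+1$, there are at most $j-1$ factors. Finally,
exchanging $I$ with $N\setminus I$ shows that $Q_{C,N}(s_T)=0$ if
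$|T|\not\equiv j\pmod2$.

(2) Order $N$ as $d_1,d_1',\dots,d_{j-2},d_{j-2}',\alpha_1,\dots,\alpha_4$. Put
$u_i=x_{\alpha_i}$, $\omega_t=\sum_it_ix_{d_i}x_{d_i'}$ and
$g=\prod_i(s_{d_i}+s_{d_i'})/2$. The function $g$ vanishes at $I$ unless $I$ is
the union of some of the pairs $\{d_i,d_i'\}$ and a set $\{\alpha_i\mid i\in S\}$.
For such $I$ we have $g(I)=(-1)^{j-2-(j-|S|)/2}$ and
$\sgn(I,N\setminus I)=\sgn(S,S^c)$. Hence $Q_{C,N}(g)$ is, up to sign, the
coefficient of $t_1\cdots t_{j-2}$ in
\[
\sum_S(-1)^{\lfloor|S|/2\rfloor}\sgn(S,S^c)\,\pi_S\pi_{S^c}
=\pm2W_j(x_C,\omega_t,u).
\]
This polynomial is homogeneous of degree $j-2$ in $t$. The coefficient is
therefore an alternating sum of its values at $t\in\{0,1\}^{j-2}$, and lies in the
span of $\PP''(p,n)$.

It remains to express $s_T$ through such functions $g$. At least four indices of
$N$ are always unused, so the identity
$2s_a=(s_a+s_b)+(s_a+s_c)-(s_b+s_c)$, with $b$ and $c$ unused, lets us replace the
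factors of $s_T$ by sums over disjoint pairs, one at a time.
\end{proof}

\section{Determining the Ideal and the Scheme}

\begin{theorem}\label{thm:gen}
Suppose that $\Char k=0$, or that $\Char k$ is odd and at least $m-2$. Then
$\PP''(p,n)$ generates $\II(p,n)$. In particular $\rho_k(p,n)\le8$.
\end{theorem}

\begin{proof}
Fix $C$ and $N$, and let $M_d$ be the span of the functions $s_T$ with $|T|=d$. By
Lemmas~\ref{lem:wick} and~\ref{lem:slice} it is enough to prove
$M_d\subset M_{d+2}$ for $0\le d\le j-4$.

Let $|T|=d$, and choose $T'\subset N\setminus T$ with $|T'|=d+1$. Let $F_i$ be the
sum of the $s_U$ over the $d$-element sets $U\subset T\cup T'$ with
$|U\cap T'|=i$. Thus $F_0=s_T$ and $F_{d+1}=0$. Multiply the corresponding sum
over the $(d+1)$-element sets with $|U\cap T'|=i+1$ by $\sum_as_a$. By
\eqref{slice} we obtain
\[
(d+1-i)F_i+(i+1)F_{i+1}\in M_{d+2}\qquad(0\le i\le d).
\]
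The integers $1,\dots,d+1$ are at most $m-3$, hence nonzero in $k$. Descending
induction on $i$ gives $F_0\in M_{d+2}$.
\end{proof}

We turn to the set $\PP'(p,n)$ of \cite{KPRS}. In our notation it consists, up to
sign, of the quadrics
\[
W_2\bigl((x_{\beta_1}+x_{\beta_1'})\cdots(x_{\beta_r}+x_{\beta_r'})\,x_C,\
(x_{\alpha_1},\dots,x_{\alpha_4})\bigr),\qquad |C|=p-2-r,
\]
in which all indices are distinct, the sequences $\alpha$, $\beta$, $\beta'$ are
increasing, and $\beta_i<\beta_i'$, $\beta_i<\alpha_1$, $\beta_i'<\alpha_3$.

\begin{theorem}\label{thm:scheme}
The closed subscheme of $\mathbb P(\bw^p\Z^n)$ defined by $\PP'(p,n)$ is the
Grassmannian over $\Z$.
\end{theorem}

\begin{proof}
Let $K$ and $L$ be $p$-element sets with $K\setminus L=\{a_1<\dots<a_j\}$ and
$L\setminus K=\{b_1<\dots<b_j\}$, where $j\ge2$. Take $C=K\cap L$,
\[
\beta_i=\min\{a_i,b_i\},\quad\beta_i'=\max\{a_i,b_i\}\quad(i\le j-2),\qquad
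\{\alpha_1,\dots,\alpha_4\}=\{a_{j-1},a_j,b_{j-1},b_j\}.
\]
The order conditions hold. They continue to hold if a pair $\beta_i,\beta_i'$ is
deleted and one of its members is added to $C$. Since $W_2$ is quadratic in each
factor of $\eta$, the part of our quadric which is linear in every $x_{\beta_i}$
and $x_{\beta_i'}$ is an integer combination of elements of $\PP'(p,n)$. This part
is a signed sum of distinct monomials $\Pi_{K'}\Pi_{L'}$ with $K'\cap L'=K\cap L$
and $K'\cup L'=K\cup L$. One of them is $\Pi_K\Pi_L$, and in all the others
$|K'\setminus K|<j$ and $|L'\setminus K|<j$.

By induction on $j$, the coordinate ring of the chart $\Pi_K=1$ of our subscheme
is generated by the $\Pi_L$ with $|L\setminus K|=1$. It surjects onto the
coordinate ring of the same chart of the Grassmannian, in which these elements are
algebraically independent. The surjection is therefore an isomorphism.
\end{proof}

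\section{Quadrics of Rank Less Than 8 and GCP Maps}

\begin{theorem}\label{thm:seven}
Let $k$ be algebraically closed. Every nonzero quadric $q\in\II(p,n)$ of rank at
most 7 has the form $W_2(\eta,u)$, where the factors of $\eta$ and the $u_i$ are
linearly independent. In particular $q$ has rank 6.
\end{theorem}

\begin{proof}
Write $q=\bar q\circ\phi$, where $\phi\colon\bw^pV\to U$ is linear and
$\dim U\le7$ is minimal. A subspace on which $\bar q$ vanishes meets the radical
of its polar form trivially, by minimality, and so has dimension at most 3. Hence
\begin{equation}\label{three}
\dim\phi(\zeta\wedge V)\le3\qquad\text{for every decomposable }
\zeta\in\bw^{p-1}V.
\end{equation}

The polar form $b$ of $q$ is nonzero, because $q$ is nonzero and vanishes on a
basis. Choose decomposable vectors $y,z$ with $b(y,z)\ne0$ whose $p$-planes meet
in the largest possible dimension $p-j$. Then $j\ge2$, since otherwise $y$ and $z$
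span a space of decomposable vectors. Both lie in $c\wedge\bw^jV_0$, where
$\dim V_0=2j$ and $c$ represents the intersection $C$ of the two planes. For a
general basis $(e_i)$ of $V_0$, the value $b(ce_I,ce_J)$ is nonzero exactly when
$I$ and $J$ are complementary. So $\binom{2j}j\le7$, that is, $j=2$, and $\phi$ is
injective on $c\wedge\bw^2V_0$. We identify the image with $\bw^2V_0$.

Write $V=C\oplus V_0\oplus D$. We say that the summand
\[
\bw^{p-2-i}C\otimes\bw^{2+i-l}V_0\otimes\bw^lD
\]
of $\bw^pV$ has \textit{type} $(i,l)$ and \textit{level} $i+l$. We will compose
$\phi$ with elements of $GL(V)$ so that it vanishes in all positive levels. This
proves the theorem, since a quadric on $\bw^2V_0$ vanishing on the decomposable
vectors is a multiple of the Klein quadric. The duality
$\bw^pV\cong\bw^{n-p}V^*$ exchanges the types $(i,l)$ and $(l,i)$. By
\eqref{three},
\begin{equation}\label{max}
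\phi(\zeta\wedge V_0)=v\wedge V_0\text{ with }0\ne v\in V_0
\quad\Longrightarrow\quad\phi(\zeta\wedge V)=v\wedge V_0 .
\end{equation}

Taking $\zeta=cv$ gives $\phi(cvd)\in v\wedge V_0$ for $v\in V_0$ and $d\in D$. By
exactness of the Koszul complex, $\phi(cvd)=v\wedge Ld$ for a linear map
$L\colon D\to V_0$. Composing with $1-L$ makes $\phi$ vanish in type $(0,1)$.
Dually, a map $V_0\to C$ makes it vanish in type $(1,0)$, without affecting the
types $(0,0)$ and $(0,1)$.

For type $(1,1)$, write $c=c'c_1$ and take $\zeta=c'(c_1+v')v$. Then \eqref{max}
gives $\phi(c'v'vd)\in v\wedge V_0$, and by symmetry this vector is a multiple of
$v'\wedge v$. A linear map on $\bw^2V_0$ having every decomposable vector as an
eigenvector is scalar, as the cone is irreducible and spans. The scalar is
bilinear in $(c',d)$. It can therefore be cancelled by composing with $1-L'$ for a
suitable $L'\colon D\to C$, which does not affect the levels 0 and 1.

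We treat the remaining types by induction on the level. By duality we may assume
$l\ge2$. Consider $\xi=c'v_1\cdots v_{2+i-l}d_1\cdots d_l$, where
$c=c'c_1\cdots c_i$. Let $f_1,\dots,f_i$ be the list
$v_1,\dots,v_{2+i-l},d_1,\dots,d_{l-2}$. For $0\ne v\in V_0$ put
\[
\zeta=c'(c_1+f_1)\cdots(c_i+f_i)(v+d_{l-1}).
\]
In the expansion of $\zeta v'$, for $v'\in V_0$, every term except $cvv'$ has
positive level less than $i+l$. The same holds for every term of $\zeta d_l$
except $\xi$. So \eqref{max} gives $\phi(\xi)\in v\wedge V_0$. As $v$ was
arbitrary, $\phi(\xi)=0$.
\end{proof}

\begin{cor}\label{cor:index}
If $m\ge4$, then $\rho_k(p,n)\ge8$ for every field $k$, with equality under the
hypothesis of Theorem~\ref{thm:gen}. If $m\le3$ and $\Char k\ne2,3$, then
$\rho_k(p,n)=6$.
\end{cor}

\begin{proof}
For the first statement, \eqref{mono} reduces us to $Gr(4,8)$ over $\bar k$. By
Theorem~\ref{thm:seven}, the quadrics of rank at most 7 in $\II(4,8)$ span the
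$GL_8$-module generated by $W_2(x_1x_2,(x_3,\dots,x_6))$. This is a highest weight
vector of weight $(2,2,1,1,1,1,0,0)$. The module is thus a quotient of a Weyl
module \cite[II.2.13]{Jantzen} of dimension $28^2-8^2=720$. On the other hand,
there are $70^2-56^2=1764$ standard monomials of degree 2, so the quadrics in
$\II(4,8)$ form a space of dimension $\binom{71}2-1764=721$.

Now let $m\le3$. Theorem~\ref{thm:seven} gives $\rho_k(p,n)\ge6$. In
Lemma~\ref{lem:slice}(1), the quadrics with $j=2$ have rank 6. For $j=3$ we have
$6s_a=\sum_b(s_a-s_b)$ by \eqref{slice}, and
\[
Q_{C,N}(s_a-s_b)=\pm4\bigl(W_2(x_C(x_a+x_b),u)-W_2(x_Cx_a,u)-W_2(x_Cx_b,u)\bigr),
\]
where $u$ lists the $x_i$ with $i\in N\setminus\{a,b\}$.
\end{proof}

\section{Positive Characteristic}\label{sec:charp}

In this section $k$ is algebraically closed of characteristic $\ell>0$. For each
$a\ge1$ fix a positive multiple $m_a$ of $2\ell$ with
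$|m_a-\frac32\ell^a|\le\ell$.

If $m$ is even and $\dim V=2m$, the rule $[f][g]\mapsto f\wedge g$ defines a
linear map $\tr$ from the quadrics on $\bw^mV$ to the line $\bw^{2m}V^*$. We call
it the \textit{trace}. The relation \eqref{shuffle} with $A=\{1,\dots,m-1\}$,
$A'=\emptyset$ and $B=\{m,\dots,2m\}$ has trace $(m+1)x_1\cdots x_{2m}$, which is
nonzero for $m=m_a$. We will show that, for fixed $R$ and large $a$, the trace
vanishes on all quadrics of rank at most $R$ in $\II(m_a,2m_a)$.

The plan is to expand such a quadric at a general point of the Grassmannian, and
to express the expansion through boundedly many alternating forms. The trace then
becomes a combination of nearly central binomial coefficients, and the choice of
$m_a$ makes these divisible by $\ell$.

\subsection{Null Maps}
Let $K$ be an algebraically closed field of characteristic $\ell$, and let $A$ and
$B$ be $K$-vector spaces, of any dimension. The algebra $\bw(A\oplus B)$ is
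bigraded. We call a bidegree $(d,d)$ \textit{balanced}.

\begin{defn}
A \textit{null map} consists of a symmetric bilinear form $\langle\ ,\ \rangle$ on
$K^R$ and a linear map $\phi\colon\bw(A\oplus B)\to K^R$, zero in unbalanced
bidegrees, such that
\begin{equation}\label{null}
\langle\phi(\xi),\phi(\xi ab)\rangle=0\qquad\text{whenever }
\xi=(1+a_1b_1)\cdots(1+a_rb_r),
\end{equation}
with $r\ge0$, $a,a_i\in A$ and $b,b_i\in B$. We write $\phi_d$ for its part of
bidegree $(d,d)$. It is \textit{normalized} if for $\nu=1,\dots,R$ we are given a
product $\zeta_\nu$ of $j_\nu<R$ factors of the form $ab$ such that
$\langle\phi(\zeta_\nu),\cdot\,\rangle$ is the $\nu$th coordinate function on
$K^R$.
\end{defn}

For $z_1,\dots,z_m\in A$ and $z_{m+1},\dots,z_{2m}\in B$ put
\[
T_m(\phi)(z)=\sum_{1\in I\subset\{1,\dots,2m\}}
(-1)^{|I\cap\{1,\dots,m\}|}\sgn(I,I^c)\,\langle\phi(z_I),\phi(z_{I^c})\rangle .
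\]

\begin{lemma}\label{lem:null}
Let $m$ be even, and let $q\in\II(m,2m)$ be a quadric with $\tr q\ne0$. Let $R$ be
the rank of its polar form. Then $R>0$, and there is a normalized null map $\phi$
over $k$ with values in $k^R$ and $T_m(\phi)\ne0$.
\end{lemma}

\begin{proof}
Write $V=S\oplus B$ with $\dim S=m$. Let $A\subset V^*$ be the annihilator of $B$,
and let $y$ span $\bw^mS$. Let $A$ act on $\bw V$ by contraction and $B$ by
multiplication. Then $\xi\mapsto\xi y$ identifies the balanced part of
$\bw(A\oplus B)$ with $\bw^mV$. Each $ab$ acts as an element of
$\mathfrak{sl}(V)$, and each $1+ab$ as an element of $SL(V)$. Let $\phi(\xi)$ be
the class of $\xi y$ modulo the radical of the polar form. With $\xi$ as in
\eqref{null}, the vectors $\xi(1+tab)y$ are decomposable for all $t$, which proves
\eqref{null}.

Let $z$ be the union of bases of $A$ and $B$. For balanced $z_I$, moving the
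$|I|/2$ operators $ab$ from one factor to the other gives
\[
z_Iy\wedge z_{I^c}y=(-1)^{|I|/2}\sgn(I,I^c)\;y\wedge(z_1\cdots z_{2m}y).
\]
So $\tr q$ is $T_m(\phi)(z)$ times a nonzero element of $\bw^{2m}V^*$. In
particular $R>0$.

To normalize, put $g_X=\prod_{i,j}(1+X_{ij}a_ib_j)$, where $(a_i)$ and $(b_j)$ are
bases and the $X_{ij}$ are indeterminates. Then
$\partial g_X/\partial X_{ij}=g_Xa_ib_j$. Let $O_j$ be the $k(X)$-span of the
iterated partial derivatives of $\phi(g_X)$ of order at most $j$. Since $g_X$ is
invertible and $\phi$ is onto, the union of the $O_j$ is $k(X)^R$. The chain is
constant as soon as two successive terms agree, and $O_0\ne0$. Hence
$O_{R-1}=k(X)^R$. Specialize $X$ to a general point and replace $\phi$ by
$\phi(g_X\,\cdot\,)$. This transforms $q$ by an element of $SL(V)$ and so
preserves its trace. Now there are $\zeta_1,\dots,\zeta_R$ of the required shape
whose images form a basis, and we take the dual basis as the standard basis of
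$k^R$.
\end{proof}

\subsection{Generic Families of Forms}
By a \textit{form} we mean a linear functional on one bigraded piece of
$\bw(A\oplus B)$. A \textit{contraction} of a form is obtained by fixing some
(possibly none) of its arguments to be vectors of $A$ or $B$. Let
$\Theta=(\theta_i)$ be a finite family of forms of positive degree, and let
$z_1,\dots,z_M$ be variables, each ranging over $A$ or over $B$. A
\textit{$\Theta$-monomial} is a multilinear function
\[
\theta_{i_1}(z_{P_1})\cdots\theta_{i_r}(z_{P_r}),
\]
where $P_1,\dots,P_r$ partition $\{1,\dots,M\}$ and $z_{P_u}$ has the bidegree of
$\theta_{i_u}$. A \textit{$\Theta$-polynomial} is a linear combination of these.
We call $\Theta$ \textit{generic} if, for every list of variables, the functions
$\theta_i(z_P)$ with $z_P$ of the bidegree of $\theta_i$ are algebraically
independent over $K$. The $\Theta$-monomials are then linearly independent.

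\begin{lemma}\label{lem:generic}
For every finite family $\Phi$ of forms of positive degree there is a finite
generic family $\Theta$, consisting of contractions of members of $\Phi$, such
that every member of $\Phi$ is a $\Theta$-polynomial.
\end{lemma}

\begin{proof}
Start with $\Theta=\Phi$. If $\Theta$ is not generic, let $G$ be a nonzero
polynomial of least degree which vanishes on the functions $\theta_i(z_P)$. It is
not an $\ell$th power and $K$ is perfect, so some partial derivative
$\partial_{i,P}G$ is nonzero. By minimality that derivative is nonzero at some
point $z$. Fix $z$, and among the pairs $(i,P)$ with $\partial_{i,P}G(z)\ne0$
choose one with $|P|$ maximal.

Replace $z_u$ by $z_u+t_uv_u$ for $u\in P$, and take the coefficient of
$\prod_{u\in P}t_u$ in $G=0$. By the maximality of $P$, the linear part of the
Taylor expansion of $G$ contributes $\sum_{i'}\partial_{i',P}G(z)\,
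\theta_{i'}(v_P)$. The higher terms contribute a polynomial in finitely many
contractions of degree less than $|P|$. We may thus replace $\theta_i$ by these
contractions. Each such step replaces one form by finitely many of smaller degree,
so the process terminates.
\end{proof}

For a normalized null map, list the vectors occurring in
$\zeta_1,\dots,\zeta_R$, with repetitions. For a subset $S$ of the list, let
$\phi_{d,S}$ be the contraction of $\phi_d$ with the vectors in $S$. Consider the
coordinates of the $\phi_{d,S}$ with $d<R^2+R$. Let $\Phi$ be the family of those
of positive degree. Let $\lambda_0$ be the list of those of degree zero, together
with the matrix entries of $\langle\ ,\ \rangle$.

\begin{lemma}\label{lem:recursion}
Every coordinate of every $\phi_{d,S}$ is a $\Phi$-polynomial whose coefficients
are integer polynomials in $\lambda_0$. The formula is the same for all normalized
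null maps with given $R$ and $j_1,\dots,j_R$.
\end{lemma}

\begin{proof}
We use induction on $d$ and, for fixed $d$, descending induction on $|S|$. We may
assume $d\ge R^2+R$. Then $\phi_{d,S}$ has at least $R$ free arguments in each of
$A$ and $B$. Fix $\nu$, and put $j=j_\nu$ and $w_i=a_ib_i$. Apply \eqref{null} to
$\xi=\prod_{i<d}(1+t_iw_i)$ and $ab=w_d$. The coefficient of
$t_1^2\cdots t_j^2t_{j+1}\cdots t_{d-1}$ gives
\[
\sum_{\substack{I\cup J=\{1,\dots,d-1\}\\ I\cap J=\{1,\dots,j\}}}
\langle\phi(w_I),\phi(w_Jw_d)\rangle=0 .
\]
The only term involving $\phi_d$ is
$\langle\phi_j(w_1\cdots w_j),\phi_d(w_1\cdots w_d)\rangle$; the others involve
only $\phi_{d'}$ with $d'<d$.

This identity is quadratic in each of $a_1,b_1,\dots,a_j,b_j$. Polarize it in
these variables, taking the vectors of $\zeta_\nu$ as the second set of arguments.
Then substitute the vectors in $S$ for some of the $a_i,b_i$ with $i>j$. The
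result is multilinear in the remaining variables. One of its terms is
$\pm\langle\phi(\zeta_\nu),\phi_{d,S}\rangle$, which up to sign is the $\nu$th
coordinate of $\phi_{d,S}$. In every other term involving $\phi_d$, a vector of
$\zeta_\nu$ has been inserted in $\phi_d$. Such a term either vanishes because a
vector is repeated, or involves $\phi_{d,S'}$ with $S'\supsetneq S$. So the
induction hypothesis applies to all the other terms.
\end{proof}

\subsection{Vanishing of the Trace}

\begin{prop}\label{prop:vanish}
Let $\phi$ be a null map and $\Theta$ a finite generic family such that all
coordinates of all $\phi_d$ are $\Theta$-polynomials. Then $T_{m_a}(\phi)=0$ for
all sufficiently large $a$.
\end{prop}

We fix $\phi$ and $\Theta$ for the rest of this subsection. Let $d_i$ be the
degree of $\theta_i$, and let $N$ be the number of $i$ with $d_i=1$. Let $Y$ be
the bigraded $K$-algebra with a generator $y_i$ in the bidegree of each
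$\theta_i$, subject to
\[
y_iy_j=(-1)^{d_id_j}y_jy_i\quad\text{for all }i,j,\qquad
y_i^2=0\quad\text{if }d_i=1 .
\]
Its balanced part $Y_0$ is commutative, and is generated by finitely many
monomials by Gordan's lemma. Define
\[
\varepsilon(z_1,\dots,z_M)=\sum\sgn(P_1,\dots,P_r)\,
\theta_{i_1}(z_{P_1})\cdots\theta_{i_r}(z_{P_r})\;y_{i_1}\cdots y_{i_r}\in Y,
\]
with one term for each $\Theta$-monomial. A term does not depend on the order in
which its blocks are listed.

\begin{lemma}\label{lem:exp}
There is a linear map $f\colon Y\to K^R$, zero in unbalanced bidegrees, with
$\phi(z_1\cdots z_M)=f(\varepsilon(z_1,\dots,z_M))$.
\end{lemma}

\begin{proof}
The expansion of $\phi(z_1\cdots z_M)$ in $\Theta$-monomials is unique. Since
$\phi$ is alternating, the coefficient of $\prod_u\theta_{i_u}(z_{P_u})$,
multiplied by $\sgn(P_1,\dots,P_r)$, depends only on the sequence $i_1,\dots,i_r$.
Call it $f(y_{i_1}\cdots y_{i_r})$. Reordering the blocks shows that this respects
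the commutation relations. If two blocks $\{u\}$ and $\{v\}$ carry the same
$\theta_i$, set $z_u=z_v$. Then $\phi$ vanishes, and the resulting product
containing $\theta_i(z_u)^2$ comes from only one $\Theta$-monomial. By genericity
its coefficient is zero.
\end{proof}

Put $E=Y_0\otimes Y_0$, and write $y'=y\otimes1$ and $y''=1\otimes y$. Define
$F\colon E\to K$ by $F(y\otimes\tilde y)=\langle f(y),f(\tilde y)\rangle$. For a
monomial $\mu=y_{i_1}\cdots y_{i_r}$ let $\chi(\mu)=\sum_u(d_{i_u}-2)$, which is
even if $\mu$ is balanced. Let $H\subset Y_0$ be the subalgebra spanned by the
balanced monomials with $\chi\ge0$. Let $\mathfrak a\subset Y_0$ be the ideal
spanned by the balanced monomials with more than $N$ factors of degree at least 3.
Note that $\mathfrak a\subset H$. Finally, let $\mathfrak d\subset E$ be the ideal
generated by the $h'-h''$ for $h\in H$.

\begin{lemma}\label{lem:ideal}
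The functional $F$ vanishes on the ideal
$\mathfrak j=\mathfrak d^{2N+1}+\mathfrak a\otimes\mathfrak a$.
\end{lemma}

\begin{proof}
Given a balanced monomial $\mu=y_{i_1}\cdots y_{i_r}\ne1$, take disjoint blocks of
variables $P_1,\dots,P_r$ with the bidegrees of its factors. Pair the
$A$-variables with the $B$-variables. The pairs are the edges of a graph whose
vertices are the blocks. It has $r+\chi(\mu)/2$ edges, so if it is connected then
$\chi(\mu)\ge-2$.

Conversely, if $\chi(\mu)\ge-2$, some pairing gives a connected graph. Indeed, a
disconnected graph with at least $r-1$ edges has an edge $(a,b)$ on a cycle
(possibly a loop). Take an edge $(\tilde a,\tilde b)$ in another component.
Replacing these two edges by $(a,\tilde b)$ and $(\tilde a,b)$ joins the two
components. We call a balanced monomial $\mu\ne1$ \textit{connected} if
$\chi(\mu)\ge-2$.

Let $\mu,\mu_1,\dots,\mu_s$ be connected monomials. Choose connected graphs for
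them on disjoint sets of variables. In \eqref{null}, let $ab$ be one edge of the
graph of $\mu$, and let $\xi$ be the product of $1+a_ib_i$ over all other edges of
all the graphs. By Lemma~\ref{lem:exp} and genericity, \eqref{null} is a formal
identity in the $\theta_i(z_P)$, so we may give these arbitrary values. Make them
zero except on the chosen blocks with their chosen labels. A union of edges which
is also a union of blocks is a union of whole graphs. For suitable values on the
blocks, \eqref{null} therefore reads
\[
\langle f(\sigma),f(\sigma\mu)\rangle=0,\qquad
\sigma=(1+t_1\mu_1)\cdots(1+t_s\mu_s),
\]
with arbitrary $t_i\in K$. Taking the coefficient of $t_1\cdots t_s$, and using
the symmetry of $F$, we find
\begin{equation}\label{key}
F\Bigl(\mu''\prod_i(\mu_i'+\mu_i'')\Bigr)
=F\Bigl(\mu'\prod_i(\mu_i'+\mu_i'')\Bigr)=0 .
\end{equation}

Let $E^\circ\subset E$ be the subalgebra generated by the $h''$ for $h\in H$ and
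the $\mu'+\mu''$ for connected $\mu$. Every monomial $h\ne1$ of $H$ is connected.
So $E^\circ$ contains $H\otimes H$, and by \eqref{key} $F$ vanishes on $E^\circ$
in positive degrees. This takes care of $\mathfrak a\otimes\mathfrak a$. For a
monomial $h\in H$ and a connected $\mu$ we have
\[
(h'-h'')\mu'=(h\mu)'+(h\mu)''-h''(\mu'+\mu'')\in E^\circ,
\]
and likewise $(h'-h'')\mu''\in E^\circ$. Using the components of any pairing,
write a nonzero balanced monomial as a product of connected ones. At most $N$ of
these have $\chi=-2$, since each such factor contains a generator of degree 1. The
others lie in $H$. So each monomial of $E$ is an element of $H\otimes H$ times at
most $2N$ factors $\mu'$ or $\mu''$, and each of these absorbs one factor
$h'-h''$. Hence $\mathfrak d^{2N+1}$ lies in the part of $E^\circ$ of positive
degree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
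Let $m=m_a$. All bounds below, including those written $O(1)$, are independent
of $a$. Regard $E$ as a subalgebra of the graded tensor product $Y\otimes Y$. By
Lemma~\ref{lem:exp}, the coefficient in $T_m(\phi)$ of the monomial
$\prod_u\theta_{i_u}(z_{P_u})$, with $1\in P_1$, is $\pm F(\tau)$, where $\tau$ is
the component in $E$ of
\begin{equation}\label{tau}
y_{i_1}'\prod_{u\ge2}(\epsilon_uy_{i_u}'+y_{i_u}'').
\end{equation}
Here $\epsilon_u=(-1)^d$ if $y_{i_u}$ has bidegree $(d,\tilde d)$. By
Lemma~\ref{lem:ideal} it is enough to show that $\tau\in\mathfrak j$ for
large $a$.

We first discard three cases. If \eqref{tau} has more than $2N$ factors of
degree 1, it is zero. A generator $y$ of bidegree $(1,1)$ contributes the factor
$y''-y'\in\mathfrak d$, so $\tau\in\mathfrak j$ if there are more than $2N+1$ of
these. Next, let $g$ be a balanced monomial containing a generator of degree at
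least 3. If it also contains one of degree 1, then $g^2=0$. If not, then
$g'-g''\in\mathfrak d$ and $(g'g'')^{N+1}\in\mathfrak a\otimes\mathfrak a$. In
both cases $g'$ and $g''$ are nilpotent modulo $\mathfrak j$. Since $Y_0$ is
generated by finitely many monomials, $\tau\in\mathfrak j$ once the number of
factors of degree at least 3 in \eqref{tau} exceeds a fixed bound.

In the remaining case \eqref{tau} is a signed sum of expressions
\begin{equation}\label{ab}
w\prod_{u=1}^{r_1}(\alpha_u'+\alpha_u'')\prod_{u=1}^{r_2}(\beta_u'+\beta_u''),
\end{equation}
where $w$ is a monomial of bounded degree, the $\alpha_u$ are generators of
bidegree $(2,0)$, and the $\beta_u$ are generators of bidegree $(0,2)$. The total
bidegree is $(m,m)$, so $r_1$ and $r_2$ are $m/2+O(1)$. From now on let $\tau$ be
the component in $E$ of \eqref{ab}.

Let $\mathfrak n\subset E$ be the ideal generated by all $(\alpha\beta)'$ and
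$(\alpha\beta)''$, where $\alpha$ and $\beta$ run over the generators of bidegrees
$(2,0)$ and $(0,2)$. Then $\tau\in\mathfrak n^{m/2-O(1)}$. By the Artin--Rees
lemma, a fixed power of $\mathfrak n$ contains no nonzero $\mathfrak n$-power
torsion element of $E/\mathfrak j$. For $h=\alpha\beta$, the difference $h'-h''$
is nilpotent modulo $\mathfrak j$. It therefore suffices to show, for each such
$h$, that $\tau\in\mathfrak jE_h$, where $E_h=E[1/h'h'']$.

Invert $\alpha',\alpha'',\beta',\beta''$ in $Y\otimes Y$. The part of the
resulting ring which is balanced in both tensor factors is $E_h$. With
$t=\alpha''/\alpha'$ we have
\begin{align*}
\alpha_u'+\alpha_u''&=\alpha'\Bigl(\frac{(\alpha_u\beta)'}{h'}
+\frac{(\alpha_u\beta)''}{h''}\,t\Bigr),\\
\beta_u'+\beta_u''&=\beta't^{-1}\Bigl(\frac{(\alpha\beta_u)''}{h'}
+\frac{(\alpha\beta_u)'}{h'}\,t\Bigr).
\end{align*}
Each bracket is a linear polynomial in $t$ over $E_h$, congruent modulo
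$\mathfrak d$ to a constant multiple of $1+t$. Put $r=r_1+r_2=m+O(1)$. Regarding
$t$ as an indeterminate, the product $G(t)$ of all $r$ brackets satisfies
\[
G(t)\equiv(1+t)^{r-2N}G_1(t)\pmod{\mathfrak d^{2N+1}},\qquad\deg G_1\le2N .
\]
The expression \eqref{ab} equals $w(\alpha')^{r_1}(\beta')^{r_2}t^{-r_2}G(t)$. The
monomial $w(\alpha')^{r_1}(\beta')^{r_2}t^{i-r_2}$ lies in $E_h$ for at most one
$i$, and that $i$ is $r_2+O(1)$. So $\tau$ is an $E_h$-multiple of the coefficient
of $t^i$ in $G$, where $i=\frac34\ell^a+O(1)$. But
\[
(1+t)^{r-2N}=(1+t^{\ell^a})(1+t)^{r-2N-\ell^a}
\]
has no terms of degree strictly between $r-2N-\ell^a=\frac12\ell^a+O(1)$ and
$\ell^a$. For large $a$ the coefficient therefore lies in
$\mathfrak d^{2N+1}E_h$, as required.
\end{proof}

\subsection{Growth of the Rank Index}

\begin{theorem}\label{thm:unbounded}
For every prime $\ell$ and every $R$ there is an integer $m_0$ such that
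$\rho_k(p,n)>R$ whenever $k$ is a field of characteristic $\ell$ and
$\min\{p,n-p\}\ge m_0$.
\end{theorem}

\begin{proof}
By \eqref{mono} it suffices to show that, for $k$ algebraically closed and $a$
large independently of $k$, all quadrics of rank at most $R$ in $\II(m_a,2m_a)$
have trace zero. Suppose not. By Lemma~\ref{lem:null} there are, for infinitely
many $a$, normalized null maps $\phi^a$ over algebraically closed fields $k_a$ of
characteristic $\ell$, with $T_{m_a}(\phi^a)\ne0$ and with targets of dimension at
most $R$. Passing to a subsequence, we may assume that this dimension and the
numbers $j_\nu$ do not depend on $a$.

Take the ultraproduct of the fields, the vector spaces and the multilinear maps
$\phi^a_d$ along a nonprincipal ultrafilter. We obtain a normalized null map
$\phi$ over an algebraically closed field $K$. Let $\Phi$ and $\lambda_0$ be as in
Lemma~\ref{lem:recursion}, and apply Lemma~\ref{lem:generic} to $\Phi$. The
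resulting generic family $\Theta$ consists of contractions, so it is the
ultraproduct of families $\Theta^a$. Extend $\lambda_0$ to a finite list $\lambda$
by adding the coefficients which express the members of $\Phi$ as
$\Theta$-polynomials, and let $(\lambda^a)$ represent $\lambda$. These finitely
many expressions remain valid for $\phi^a$, $\Theta^a$ and $\lambda^a$, for almost
all $a$.

By Lemma~\ref{lem:recursion}, for every $m$ we can now write $T_m(\phi)$ as a
$\Theta$-polynomial with coefficients $c_{m,i}(\lambda)$, where the $c_{m,i}$ are
integer polynomials. Moreover, for almost all $a$, the same formulas give
$T_m(\phi^a)$ in terms of $\Theta^a$ and $\lambda^a$, for all $m$ simultaneously.

By Proposition~\ref{prop:vanish} there is a $b_0$ with $T_{m_b}(\phi)=0$ for all
$b\ge b_0$. As $\Theta$ is generic, $c_{m_b,i}(\lambda)=0$ for all $b\ge b_0$ and
all $i$. By Hilbert's basis theorem, finitely many of these polynomials generate
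the same ideal as all of them. Hence, for almost all $a$, they all vanish at
$\lambda^a$. Choosing such an $a\ge b_0$ and taking $b=a$ gives
$T_{m_a}(\phi^a)=0$, a contradiction.
\end{proof}

\section{Concluding Remarks}

1.~The rank needed to define $Gr(p,n)$ depends on what is asked. Rank 6 suffices
for the set of points \cite{KPRS}, and also for the projective scheme over $\Z$.
For the homogeneous ideal in characteristic zero, rank 8 is sufficient, and it is
necessary once $m\ge4$.

2.~Theorem~\ref{thm:unbounded} shows that Theorem~\ref{thm:gen} cannot be extended
to all fields, even with another set of generators and another constant in place
of 8. In particular, the Pl\"ucker ideals over $\Z$ are not generated in bounded
rank.

3.~In odd characteristic $\ell$, the rank index equals 8 for $4\le m\le\ell+2$,
and it tends to infinity with $m$. We have not determined where it first exceeds
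8, and the proof of Theorem~\ref{thm:unbounded} gives no rate of growth.

\begin{thebibliography}{99}

\bibitem{Abe} S. Abeasis, \textit{On the Pl\"ucker relations for the Grassmann
varieties}, Adv. in Math. \textbf{36} (1980), 277--282.

\bibitem{AH} T. Ananyan and M. Hochster, \textit{Small subalgebras of polynomial
rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020),
291--309.

\bibitem{BV} W. Bruns and U. Vetter, \textit{Determinantal Rings}, Lecture Notes
in Math. 1327, Springer, 1988.

\bibitem{Chevalley} C. Chevalley, \textit{The Algebraic Theory of Spinors},
Columbia University Press, 1954.

\bibitem{Draisma} J. Draisma, \textit{Topological Noetherianity of polynomial
functors}, J. Amer. Math. Soc. \textbf{32} (2019), 691--707.

\bibitem{DE} J. Draisma and R. H. Eggermont, \textit{Pl\"ucker varieties and
higher secants of Sato's Grassmannian}, J. Reine Angew. Math. \textbf{737} (2018),
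189--215.

\bibitem{ESS} D. Erman, S. V Sam and A. Snowden, \textit{Big polynomial rings and
Stillman's conjecture}, Invent. Math. \textbf{218} (2019), 413--439.

\bibitem{HLMP} K. Han, W. Lee, H. Moon and E. Park, \textit{Rank 3 quadratic
generators of Veronese embeddings}, Compos. Math. \textbf{157} (2021), 2001--2025.

\bibitem{Jantzen} J. C. Jantzen, \textit{Representations of Algebraic Groups}, 2nd
ed., Amer. Math. Soc., 2003.

\bibitem{KPRS} A. Kasman, K. Pedings, A. Reiszl and T. Shiota,
\textit{Universality of rank 6 Pl\"ucker relations and Grassmann cone preserving
maps}, Proc. Amer. Math. Soc. \textbf{136} (2008), 77--87.

\bibitem{KZ} D. Kazhdan and T. Ziegler, \textit{Properties of high rank
subvarieties of affine spaces}, Geom. Funct. Anal. \textbf{30} (2020), 1063--1096.

\bibitem{Knuth} D. E. Knuth, \textit{Overlapping Pfaffians}, Electron. J. Combin.
\textbf{3} (1996), no.~2, R5.

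\bibitem{MP} H. Moon and E. Park, \textit{On the rank index of some quadratic
varieties}, arXiv:2206.08586.

\bibitem{ST} T. Seynnaeve and N. Tairi, \textit{Universal equations for maximal
isotropic Grassmannians}, arXiv:2111.13170.

\bibitem{Westwick} R. Westwick, \textit{Linear transformations on Grassmann spaces
III}, Linear and Multilinear Algebra \textbf{2} (1974), 257--268.

\end{thebibliography}

\end{document}
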